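\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Smooth approximation and wedge products of plurisubharmonic functions on hypercomplex manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\6{\partial}
\def\dd{\partial\partial_J}
\def\eps{\varepsilon}
\def\qed{ Q.E.D.}
\def\rmax{\widetilde{\max}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We show that every quaternionic plurisubharmonic function on a hypercomplex manifold is locally a decreasing limit of smooth ones. This proves a conjecture of Alesker and Verbitsky. We then extend their version of the Aleksandrov and Chern-Levine-Nirenberg theorems to unbounded functions, replacing the uniform norm by a capacitary $L^k$-norm. For the Monge-Amp\`ere operator the resulting class of functions is the largest possible.
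\end{abstract}

\tableofcontents

\section{Introduction.}

This article has two aims. The first is to approximate quaternionic plurisubharmonic functions on an arbitrary hypercomplex manifold by smooth ones. The second is to extend the wedge product of their Hessians to unbounded functions, and to find the exact domain of definition of the quaternionic Monge-Amp\`ere operator.

On the flat space $\HH^n$ the product was defined for continuous functions by Alesker \cite{A1}, \cite{A2}, and for locally bounded ones by Wan and Wang \cite{WW} (see also \cite{WZ}). Wan \cite{W1}, \cite{W2} studied Cegrell's classes and the domain of definition there. Gentili, Trusiani and Vezzoni \cite{GTV} have carried much of this theory to compact locally flat HKT-manifolds. These works use convolution in quaternionic affine coordinates, which do not exist in general.

On a general hypercomplex manifold $X$, Alesker and Verbitsky \cite[Theorem 1.10]{AV} defined the product on the class $P''(X)$ of functions which are locally uniform limits of $C^2$-smooth plurisubharmonic functions. They proved that it is continuous under locally uniform convergence (see \cite{A3} for a parallel result on quaternionic manifolds). They also conjectured that $P''(X)$ is the whole class $P'(X)$ of continuous plurisubharmonic functions. We know of no later improvement of their theorem without a flatness assumption.

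We now state our results precisely. Let $(X,I,J,K)$ be a hypercomplex manifold of real dimension $4n$. We keep the conventions of \cite{AV}. Thus $I,J,K$ act on tangent vectors on the right, types of forms refer to $I$, and $\6_J=J^{-1}\bar\6J$ is the operator of \cite{V}. A $(2k,0)$-form $\alpha$ is \emph{real} if $\overline{J\alpha}=\alpha$. A real $(2,0)$-form $\alpha$ is \emph{non-negative} (resp.\ \emph{positive}) if $\alpha(Y,YJ)\geq0$ (resp.\ $>0$) for all tangent vectors $Y\neq0$. Positive forms correspond to hyperhermitian metrics, and we fix a smooth positive form $\Omega$. For a $(2n,0)$-form $\alpha$ we abbreviate $\int\alpha\wedge\bar\Omega^n$ to $\int\alpha$, the orientation being given by $\Omega^n\wedge\bar\Omega^n$.

\begin{definition}
Let $\theta$ be a smooth non-negative $(2,0)$-form. An upper semicontinuous, locally integrable function $h\colon X\to[-\infty,\infty)$ is called \emph{$\theta$-plurisubharmonic} ($\theta$-psh) if $\theta+\dd h\geq0$ in the sense of distributions and
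$$h(x)=\operatorname*{ess\,lim\,sup}_{y\to x}h(y)\quad\text{for all }x.$$
When $\theta=0$ we say \emph{psh}. A smooth $h$ is \emph{strictly psh} if $\dd h>0$.
\end{definition}

The condition on the values only selects a representative of the distribution $h$. The continuous psh functions form the class $P'(X)$. Our first result is proved in Section \ref{approx}.

\begin{theorem}\label{A}
(1) Let $h$ be psh on $X$. Let $U\Subset X$ be an open set such that there is a smooth strictly psh function near $\bar U$; every point has such a neighborhood. Then on $U$ the function $h$ is the limit of a decreasing sequence of smooth strictly psh functions. In particular $P'(X)=P''(X)$.

(2) If $X$ is compact, then every $\Omega$-psh function is the limit of a decreasing sequence of functions $h^N\in C^\infty(X)$ with $\Omega+\dd h^N>0$.
\end{theorem}

\begin{remark}
The complex model of part (2) is due to Demailly \cite{D} (see also \cite{BK}). It is noted in \cite{GTV} that no such result was known on compact HKT-manifolds, and a weaker one is proved there in the locally flat case. Harvey, Lawson and Pli\'s \cite{HLP1}, \cite{HLP2} proved approximation theorems on almost complex manifolds, and for general convex subequations under a regularity hypothesis on the Dirichlet problem. Our proof uses an explicit integral formula instead.
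\end{remark}

For $0\leq p\leq n$ and a measurable set $E\subset X$ put
$$c_p(E):=\sup_w\int_E(\Omega+\dd w)^p\wedge\Omega^{n-p},$$
where $w$ runs over the smooth $\Omega$-psh functions $X\to[-1,0]$. For $1\leq k\leq n$, a compact set $S$ and a measurable function $f$ put
$$\|f\|_{k,S}^k:=k\int_0^\infty t^{k-1}\,c_{k-1}(S\cap\{|f|>t\})\,dt.$$

\begin{definition}
$P_k(X)$ is the class of psh functions $h$ such that $\|h\|_{k,S}<\infty$ for every compact $S\subset X$.
\end{definition}

We will see in Section \ref{cap} that this condition is local and does not depend on $\Omega$. The class $P_k(X)$ is a convex cone. It contains all locally bounded psh functions, and it contains every psh majorant of each of its elements. Moreover $P_1(X)$ consists of all psh functions, and $P_2(X)$ of those in $W^{1,2}_{loc}$. Here is the main theorem; it is proved in Section \ref{wedge}.

\begin{theorem}\label{B}
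Let $1\leq k\leq n$. To every open $U\subset X$ and all $h_1,\dots,h_k\in P_k(U)$ one can attach a non-negative $(2k,0)$-form $\dd h_1\wedge\dots\wedge\dd h_k$ with measure coefficients, compatibly with restriction. It is determined by the following two properties.

(1) For $C^2$-smooth functions it is the pointwise product.

(2) If $h_i^N\in P_k(U)$ and $\|h_i^N-h_i\|_{k,S}\to0$ for all $i$ and all compact $S\subset U$, then $\bigwedge_i\dd h_i^N\to\bigwedge_i\dd h_i$ weakly as measures.

\noindent In addition:

(3) The hypothesis of (2) holds if each sequence $\{h_i^N\}_N\subset P_k(U)$ decreases to $h_i$, or increases to $h_i$ almost everywhere, or converges to $h_i$ locally uniformly.

(4) Let $S'\subset U$ be a compact neighborhood of a compact set $S$. There is a constant $C$ such that, for $h_i,h_i'\in P_k(U)$ with $\|h_i\|_{k,S'},\|h_i'\|_{k,S'}\leq M$ and every smooth $(2n-2k,0)$-form $\varphi$ supported in $S$,
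$$\Big|\int\Big(\bigwedge_{i=1}^k\dd h_i-\bigwedge_{i=1}^k\dd h_i'\Big)\wedge\varphi\Big|\leq C\,\|\varphi\|_{C^2}\,M^{k-1}\sum_{i=1}^k\|h_i-h_i'\|_{k,S}.$$
\end{theorem}

Since $\|f\|_{k,S}\leq C\sup_S|f|$, this contains the theorem of Alesker and Verbitsky. The next result, proved in Section \ref{max}, shows how little room is left.

\begin{definition}
A psh function $h$ is \emph{$k$-admissible} if, for every open $U\subset X$ and every sequence of smooth psh functions $h^N$ decreasing to $h$ on $U$, the masses of $(\dd h^N)^k\wedge\Omega^{n-k}$ are bounded on each compact subset of $U$.
\end{definition}

If $(\dd h)^k$ can be defined in any way that is continuous under decreasing smooth approximation, then $h$ is $k$-admissible.

\begin{theorem}\label{C}
Let $h$ be psh on $X$.

(1) The following conditions are equivalent:

\quad(a) $h\in P_n(X)$;

\quad(b) there is a measure $\mu$ on $X$ such that $(\dd h^N)^n\wedge\bar\Omega^n\to\mu$ weakly on $U$ whenever smooth psh functions $h^N$ decrease to $h$ on an open set $U$;

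\quad(c) $h$ is $n$-admissible.

(2) If $1\leq k\leq n$ and $h$ is $k$-admissible, then for every compact $S$
$$\sup_{t>0}\ t^k\,c_k(S\cap\{|h|>t\})<\infty.$$
In particular $\int_0^\infty t^{s-1}c_{k-1}(S\cap\{|h|>t\})\,dt<\infty$ for all $0<s<k$.
\end{theorem}

\begin{remark}
(1) Thus $P_n(X)$ is the largest class on which the Monge-Amp\`ere operator is continuous under decreasing limits. In real dimension 8 it is the class of psh functions in $W^{1,2}_{loc}$. For $2\leq k<n$ our sufficient and necessary conditions differ at the endpoint $s=k$. We have not been able to decide whether every $k$-admissible function lies in $P_k(X)$ in this range.

(2) In $\mathbb{C}^n$ the theory for bounded functions is due to Bedford and Taylor \cite{BT}, and the largest domain of definition was found by Cegrell \cite{C} and B\l ocki \cite{B1}, \cite{B2}. From the latter works we take the plan of proving necessity by means of envelopes and repeated integration by parts. The role of the capacity of order $n-1$ in convergence theorems was found by Xing \cite{X}. Related classes defined by Choquet integrals appear in \cite{GSZ}.
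\end{remark}

Here is the plan of the article. Section \ref{aux} collects standard facts, and Section \ref{approx} treats approximation. In Section \ref{parts} we integrate by parts without assuming that there is a real holomorphic volume form. Section \ref{cap} turns the resulting inequalities into estimates for capacities, and Section \ref{wedge} constructs the product. In Section \ref{env} we prove the $C^{1,1}$-regularity of certain envelopes, which is used in Section \ref{max} to prove Theorem \ref{C}.

\section{Some auxiliary facts.}\label{aux}

The operators $\6,\6_J$ are anticommuting derivations of square zero. We use the following linear algebra from \cite[Sections 2 and 4]{AV}. A product $T$ of $p$ non-negative $(2,0)$-forms is strongly positive. For $p=n$ it is a non-negative multiple of $\Omega^n$, so such products are monotone in each factor. In general the coefficients of $T$ are bounded by a constant times $T\wedge\Omega^{n-p}/\Omega^n$. If $\alpha\geq0$ is not positive at a point, then $\alpha^n=0$ at that point.

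For a vector field $Y$ put $L_Yf:=\dd f(Y,YJ)$. The operator $\dd$ kills constants, and its symbol at a point depends only on $I,J,K$ at that point. So the flat computation \cite[Proposition 4.1]{AV} gives
\begin{equation}\label{squares}
L_Y=\sum_{a=1}^4V_a^2+V_0,\qquad (V_1,\dots,V_4)=\tfrac12(Y,YI,YJ,YK),
\end{equation}
where the real vector field $V_0$ depends smoothly on the 1-jet of $Y$. For real $f$ and $\Phi$ we have
\begin{equation}\label{chain}
\begin{gathered}
\dd\Phi(f)=\Phi'(f)\,\dd f+\Phi''(f)\,\6f\wedge\6_Jf,\\
(\6f\wedge\6_Jf)(Y,YJ)=\sum_{a=1}^4(V_af)^2.
\end{gathered}
\end{equation}
Let $\rmax(s,t)$ be a regularized maximum. It is smooth, convex and non-decreasing in each variable, it lies between $\max$ and $\max+1$, and it equals $\max$ when $|s-t|\geq1$. By \eqref{squares}, it takes a pair of smooth psh functions to a smooth psh function.

For a positive form $\omega$, the operator $\Delta_\omega f=\dd f\wedge\omega^{n-1}/\omega^n$ is elliptic, has smooth coefficients and kills constants. For such an operator $\Delta$, call $u\in L^1_{loc}$ a subsolution if $\Delta u\geq0$ and $u$ equals its essential upper limit everywhere. The following facts are classical (\cite{L}, \cite{HH}, \cite[Theorem 8.17]{GT}).

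(L1) Sums, maxima and convex non-decreasing functions of subsolutions are subsolutions.

(L2) Locally bounded subsolutions belong to $W^{1,2}_{loc}$.

(L3) A subsolution $u\geq0$ satisfies $u(x)^2\leq C\delta^{-4n}\int_{B(x,\delta)}u^2$. Here $C$ is uniform for $x$ in a compact set and for small $\delta$.

The inequality $\theta+\dd h\geq0$ holds if and only if $(\theta+\dd h)\wedge\omega^{n-1}\geq0$ for all positive $\omega$. One can solve $\Delta_\omega\rho=\theta\wedge\omega^{n-1}/\omega^n$ locally, so (L1) shows that the maximum of two $\theta$-psh functions is $\theta$-psh. Constants are $\theta$-psh because $\theta\geq0$.

A coordinate ball $B=\{|x|<r\}$ will be called \emph{small} if the coordinates are defined, and $|x|^2$ is strictly psh, near $\bar B$. By \eqref{squares} this is so for all sufficiently small $r$. On a small ball we write $\beta:=\dd|x|^2$.

\section{Approximation by smooth functions.}\label{approx}

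In $\HH^n$ the logarithm of a convolution of $e^{\lambda h}$ is psh whenever $h$ is, as in the complex case. We show that on any $X$ this remains true up to an error independent of $\lambda$, provided that the kernel has a polynomial tail.

\begin{proposition}\label{kernel}
Let $h$ be $\theta$-psh on $X$, let $S\subset X$ be compact, and let $g\in C(S)$ satisfy $h<g$ on $S$. For every $\eps>0$ there is $v\in C^\infty(X)$ such that
$$h<v<g\quad\text{and}\quad\theta+\dd v\geq-\eps\Omega\quad\text{on }S.$$
\end{proposition}

{\bf Proof.} Extend $g$ continuously to $X$. Choose a compact neighborhood $S'$ of $S$ and $\tau>0$ such that $h\leq g-2\tau$ on $S'$. Replacing $h$ by its maximum with a very negative constant, we may assume that $h$ is bounded on $S'$. Embed $X$ in a Euclidean space; let $|x-y|$ be the ambient distance and $dy$ the induced volume. Fix a smooth $\chi\colon X\to[0,1]$ which equals 1 near $S$ and is supported in the interior of $S'$. For $\lambda\geq1$ and $\delta>0$ put
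$$\kappa(x,y)=\frac{\delta^{4n}}{(\delta^2+|x-y|^2)^{4n}},\qquad Q(x,y)=\chi(y)\,\kappa(x,y)^{1/2},$$
$$F=e^{\lambda h},\qquad G(x)=\int Q(x,y)^2F(y)\,dy.$$
The function $G$ is smooth and positive. Below $x\in S$, constants $C$ are independent of $x,\lambda,\delta$, and $\delta$ is small in terms of $\lambda$. We write $o(1)$ for a quantity tending to 0 as $\delta\to0$, for fixed $\lambda$ and uniformly in $x$. Clearly
\begin{equation}\label{conc}
C^{-1}\leq\int Q^2dy\leq C,\qquad\int_{S'\cap\{|x-y|\geq s\}}\kappa\,dy=o(1)\quad\text{for each }s>0.
\end{equation}
In particular $G\geq C^{-1}\inf_{S'}F>0$ on $S$.

Step 1. By \eqref{conc} and the continuity of $g$ we have $G\leq Ce^{\lambda(g-\tau)}+o(1)$. For a lower bound, choose locally a smooth $\rho$ with $\dd\rho\geq\theta$ and apply (L3) to $e^{\lambda(h+\rho)/2}$. For small $\delta$ the oscillation of $\lambda\rho$ on a $\delta$-ball is at most 1, and $\kappa\geq(2\delta)^{-4n}$ when $|x-y|\leq\delta$. Hence $F\leq C_0G$ on $S$, with $C_0$ independent of $\lambda$ and $\delta$. Put
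$$v:=\lambda^{-1}\log(2C_0G).$$
Then $h<v<g$ on $S$ if $\lambda$ is large and then $\delta$ is small.

Step 2. Fix finitely many vector fields spanning the tangent spaces over $S$. Each unit vector at a point of $S$ is the value of a linear combination $Y$ of them with bounded coefficients. All estimates below are uniform in such $Y$. Write $L_Y$ as in \eqref{squares} and put $\theta_Y=\theta(Y,YJ)$.

For a vector field $V$ let $\tilde V=V_x+V_y$ be the diagonal field on $X\times X$, and let $\hat V=\tilde V+(\operatorname{div}V)(y)$. For a distribution $u$ and a smooth kernel $R$ with $y$-support in $S'$, integration by parts gives
\begin{equation}\label{move}
V\!\int R\,u\,dy=\int(\hat VR)\,u\,dy+\int R\,(Vu)\,dy.
\end{equation}
Let $V$ be one of $V_0,\dots,V_4$ and $j=1,2$. Then $\tilde V^j(x-y)$ is the difference of the values of a smooth map at $x$ and at $y$, so it is $O(|x-y|)$. Hence $\tilde V^j|x-y|^2=O(|x-y|^2)$, and therefore $|\tilde V^j\log\kappa|\leq C$. It follows that $\hat V_aQ^2=QR_a$, where $R_a=2\tilde V_aQ+Q\operatorname{div}V_a$, and that
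\begin{equation}\label{kerest}
R_a^2+|\hat V_a^2Q^2|+|\hat V_0Q^2|\leq C\kappa,\qquad a=1,\dots,4.
\end{equation}

By (L2), $h\in W^{1,2}_{loc}$ in the interior of $S'$. So the inequality $L_Yh\geq-\theta_Y$ may be tested on $F$ times a non-negative test function. This gives, in the sense of distributions,
$$L_YF\geq\lambda^2F\sum_{a=1}^4(V_ah)^2-\lambda F\theta_Y.$$
Now \eqref{move} and \eqref{kerest} yield
\begin{align*}
V_aG&=\int(R_a+\lambda Q\,V_ah)\,QF\,dy,\\
L_YG&=\int\Big(\sum_a\hat V_a^2Q^2+\hat V_0Q^2+2\lambda\sum_aQR_a\,V_ah\Big)F\,dy+\int Q^2L_YF\,dy\\
&\geq\sum_a\int(R_a+\lambda Q\,V_ah)^2F\,dy-C\int_{S'}\kappa F\,dy-\lambda\int\theta_YQ^2F\,dy.
\end{align*}
By the Cauchy-Schwarz inequality the sum in the last line is at least $\sum_a(V_aG)^2/G$. By \eqref{conc} the other two integrals are $G+o(1)$ and $\theta_Y(x)G+o(1)$. Therefore
$$L_Y\log G=\frac{L_YG}{G}-\sum_a\frac{(V_aG)^2}{G^2}\geq-C-\lambda\theta_Y+o(1).$$
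Thus $\theta_Y+L_Yv\geq-C/\lambda+o(1)$ on $S$. Take $\lambda$ large and then $\delta$ small.\qed

\begin{corollary}\label{sandwich}
Let $h$ be psh and let $g\in C(S)$ satisfy $h<g$ on a compact set $S$. Assume that there is a smooth strictly psh function $\rho$ near $S$. Then there is a smooth strictly psh function $v$ near $S$ with $h<v<g$ on $S$.
\end{corollary}

{\bf Proof.} Choose $\tau>0$ with $h+\tau<g-\tau$ on $S$. Apply Proposition \ref{kernel} to this pair with $\theta=0$ and a small $\eps$, and add $\sqrt\eps\,\rho$ to the result.\qed

\medskip
{\bf Proof} of Theorem \ref{A}. (1) Choose continuous functions $g^N>h$ decreasing to $h$ on $\bar U$. By Corollary \ref{sandwich} we can choose inductively smooth strictly psh functions with $h<h^N<\min(g^N,h^{N-1})$ on $\bar U$. If $h$ is continuous, the convergence is uniform by Dini's theorem.

(2) It is enough to prove the analogue of Corollary \ref{sandwich} for $\Omega$-psh functions and $S=X$. For this we may assume that $h$ is bounded. Proposition \ref{kernel} gives $v$ with $h+\tau<v<g-\tau$ and $(1+\eps)\Omega+\dd v\geq0$. Since $v$ is bounded independently of $\eps$, the function $v/(1+2\eps)$ is as required for small $\eps$.\qed

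\section{Integration by parts on hypercomplex manifolds.}\label{parts}

The form $\bar\Omega^n$ need not be closed, so the Stokes formula acquires lower order terms. We write $\re$ for the real part with respect to the involution $\alpha\mapsto\overline{J\alpha}$. Products of Hessians of $W^{2,\infty}_{loc}$ functions are understood pointwise almost everywhere.

\begin{lemma}\label{stokes}
There are smooth $(1,0)$-forms $\eta,\eta'$ and a smooth $(2,0)$-form $\gamma$ such that the operator
$$Dg:=\re\big(\dd g+\6_Jg\wedge\eta+\eta'\wedge\6g+g\gamma\big)$$
satisfies
$$\int g\,\dd f\wedge T=\int f\,Dg\wedge T,\qquad T=\dd u_1\wedge\dots\wedge\dd u_{n-1},$$
for all real $f,g,u_i\in W^{2,\infty}_{loc}$ such that $f$ or $g$ has compact support.
\end{lemma}

{\bf Proof.} By a partition of unity and mollification we may assume that all functions are smooth. Since $\6$ and $\6_J$ are first order operators, there are smooth $(1,0)$-forms $\eta,\eta'$ such that
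$$\int\6\alpha=\int\eta\wedge\alpha,\qquad\int\6_J\alpha=\int\eta'\wedge\alpha$$
for all compactly supported $(2n-1,0)$-forms $\alpha$. Put $\xi=g\eta-\6g$. Apply the first identity to $g\,\6_Jf\wedge T$ and the second to $f\xi\wedge T$. As $\6T=\6_JT=0$, we get
$$\int g\,\dd f\wedge T=\int\xi\wedge\6_Jf\wedge T=\int f\,(\6_J\xi-\eta'\wedge\xi)\wedge T.$$
Taking real parts gives the lemma with $\gamma=\6_J\eta-\eta'\wedge\eta$.\qed

\medskip
For the rest of this section $B$ is a small ball, $S\subset B$ is compact, and $S'\subset B$ is a compact neighborhood of $S$. Let $\mathcal W(B)$ be the set of smooth psh functions $B\to[-1,0]$. Constants do not depend on the psh functions involved.

\begin{lemma}\label{basic}
Let $\chi\in C_0^\infty(B)$ and $w\in\mathcal W(B)$. Let $g\geq0$ be smooth, and let $T$ be a product of $n-1$ Hessians of smooth psh functions. Then
$$e^{-1}\int\chi^2g\,\dd w\wedge T\leq\int\chi^2(e^w-1)\,\dd g\wedge T+C_\chi\int_{\supp\chi}g\,\beta\wedge T.$$
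\end{lemma}

{\bf Proof.} We have
\begin{multline*}
D\big(\chi^2(e^w-1)\big)=\chi^2e^w(\dd w+\6w\wedge\6_Jw)+(e^w-1)D(\chi^2)\\
+\chi e^w\re(\sigma\wedge\6w+\sigma'\wedge\6_Jw),
\end{multline*}
where the $(1,0)$-forms $\sigma,\sigma'$ do not depend on $w$. Evaluate this on $(Y,YJ)$. The last term involves only the derivatives of $w$ along the quaternionic line of $Y$. So its absolute value is at most $\chi^2e^w\sum_a(V_aw)^2+C|Y|^2$. By \eqref{chain},
$$D\big(\chi^2(e^w-1)\big)\geq e^{-1}\chi^2\dd w-C_\chi\beta.$$
Multiply by $gT$, integrate over $\supp\chi$, and use Lemma \ref{stokes}.\qed

\medskip
With $g=1$, induction gives the usual Chern-Levine-Nirenberg estimate
\begin{equation}\label{cln}
\int_S\dd w_1\wedge\dots\wedge\dd w_p\wedge\beta^{n-p}\leq C,\qquad w_i\in\mathcal W(B).
\end{equation}

\begin{lemma}\label{compare}
Let $u,v$ be smooth psh functions on $B$, let $f=\max(v-u,0)$, and let $w\in\mathcal W(B)$. For integers $0\leq p\leq n$ and $m\geq p$,
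$$\int_{S\cap\{f>0\}}f^m(\dd w)^p\wedge\beta^{n-p}\leq C\sum_{q=0}^p\int_{S'\cap\{f>0\}}f^{m-q}(\dd u)^q\wedge\beta^{n-q}.$$
\end{lemma}

{\bf Proof.} For an integer $l\geq1$ let $\Phi$ be a mollification of $\max(s,0)^l$ by a kernel supported in $(0,\eps)$. It is convex, vanishes for $s\leq0$, and satisfies $0\leq\Phi'(s)\leq ls^{l-1}$ for $s>0$. By \eqref{chain}, $g=\Phi(v-u)$ satisfies $\dd g\geq-\Phi'(v-u)\,\dd u$. Apply Lemma \ref{basic}, use $-1\leq e^w-1\leq0$, and let $\eps\to0$. We get
$$\int\chi^2f^l\,\dd w\wedge T\leq C\int_{\supp\chi\cap\{f>0\}}\big(f^{l-1}\dd u+f^l\beta\big)\wedge T.$$
So, after enlarging the compact set, a factor $\dd w$ can be replaced either by $\beta$, or by $\dd u$ at the cost of one power of $f$. Do this $p$ times.\qed

\begin{lemma}\label{chains}
Let $u_0\leq u_1\leq\dots\leq u_m$ belong to $\mathcal W(B)$, and let $0\leq q\leq n$. Then
$$\sum_{i=0}^{m-1}\int_S(u_{i+1}-u_i)(\dd u_i)^q\wedge\beta^{n-q}\leq C,$$
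where $C$ is independent of $m$.
\end{lemma}

{\bf Proof.} Define $u_s$, $0\leq s\leq m$, by linear interpolation, and let $\dot u_s\geq0$ be its derivative in $s$. On $[i,i+1]$ we have $\dd u_s\geq(i+1-s)\,\dd u_i$. So it is enough to bound
$$a_q(S):=\int_0^m ds\int_S\dot u_s\,(\dd u_s)^q\wedge\beta^{n-q}.$$
We use induction on $q$; the case $q=0$ is clear. For $q\geq1$ take $\chi\in C_0^\infty(B)$ equal to 1 on $S$, and put $T_s=(\dd u_s)^{q-1}\wedge\beta^{n-q}$. The function
$$A(s):=\int\chi^2(e^{u_s}-1)\,\dd u_s\wedge T_s$$
is bounded by \eqref{cln}. Differentiating the factor $e^{u_s}-1$ gives a non-negative term. Hence Lemma \ref{basic} with $g=\dot u_s$ shows that
\begin{align*}
A'(s)&\geq q\int\chi^2(e^{u_s}-1)\,\dd\dot u_s\wedge T_s\\
&\geq\frac qe\int_S\dot u_s\,\dd u_s\wedge T_s-C\int_{\supp\chi}\dot u_s\,\beta\wedge T_s.
\end{align*}
Integration in $s$ gives $a_q(S)\leq C+Ca_{q-1}(\supp\chi)$.\qed

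\begin{lemma}\label{tele}
Let $h_i,h_i'\in W^{2,\infty}_{loc}(B)$, $1\leq i\leq k$, be psh. Put $T_i=\bigwedge_{j<i}\dd h_j\wedge\bigwedge_{j>i}\dd h_j'$. For every smooth $(2n-2k,0)$-form $\varphi$ supported in $S$,
$$\Big|\int\Big(\bigwedge_i\dd h_i-\bigwedge_i\dd h_i'\Big)\wedge\varphi\Big|\leq C\|\varphi\|_{C^2}\sum_i\int_S|h_i-h_i'|\,T_i\wedge\beta^{n-k+1}.$$
In particular, if smooth psh functions $h_i^N$ converge locally uniformly to $h_i'$, then $\bigwedge_i\dd h_i^N\to\bigwedge_i\dd h_i'$ weakly.
\end{lemma}

{\bf Proof.} The difference of the two products equals $\sum_i\dd\big((h_i-h_i')T_i\big)$. This is clear for smooth functions and follows in general by mollification. Move $\dd$ onto $\varphi$ by means of its formal adjoint, and bound the coefficients of $T_i$ by its trace. For the last assertion use \eqref{cln} and the local bound $\dd h_j'\leq C\beta$.\qed

\section{Capacities.}\label{cap}

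The set function $c_p$ is monotone and subadditive, and it dominates the volume. It is a supremum of absolutely continuous measures. So it vanishes on null sets, and if $f^N\to f$ almost everywhere, then by Fatou's lemma
\begin{equation}\label{fatou}
c_p(S\cap\{|f|>t\})\leq\liminf_{N\to\infty}c_p(S\cap\{|f^N|>t\}).
\end{equation}
Note also that $\|f\|_{L^k(S)}\leq\|f\|_{k,S}$ and $\|f+g\|_{k,S}\leq2\|f\|_{k,S}+2\|g\|_{k,S}$.

\begin{lemma}\label{local}
Let $S$ be a compact subset of a small ball $B$. For measurable $E\subset S$, the capacity $c_p(E)$ is comparable to
$$c_p^B(E):=\sup_{w\in\mathcal W(B)}\int_E(\dd w)^p\wedge\beta^{n-p},$$
with constants independent of $E$. Moreover $c_p(S)<\infty$, and $c_q(E)\leq Cc_p(E)$ for $q\leq p$.
\end{lemma}

{\bf Proof.} If $w\colon X\to[-1,0]$ is smooth and $\Omega$-psh, then $\eps\big(w+A(|x|^2-r^2)\big)$ lies in $\mathcal W(B)$ for a fixed large $A$ and a fixed small $\eps$. Its Hessian is at least $\eps(\Omega+\dd w)$. This gives $c_p(E)\leq Cc_p^B(E)$.

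Conversely, put $\rho=A(|x|^2-r^2)+2$, with $A$ so large that $\rho<-2$ on $S$. Extend $\rho$ from a neighborhood of $\bar B$ to a function in $C_0^\infty(X)$. Given $w\in\mathcal W(B)$, let $w'$ be $\rmax(w,\rho)$ on $B$ and $\rho$ elsewhere. Then $w'$ is smooth, $w'=w$ near $S$, $|w'|\leq C$ and $\dd w'\geq-C\Omega$. So $\eps w'-\frac12$ is allowed in the definition of $c_p$ for a fixed $\eps>0$, and $c_p^B(E)\leq Cc_p(E)$.

Finiteness follows from \eqref{cln}. For the last claim replace $w\in\mathcal W(B)$ by $\eps(w+|x|^2-r^2)$.\qed

\medskip
Thus, up to equivalence, $\|\cdot\|_{k,S}$ depends neither on $\Omega$ nor on the neighborhood of $S$ in which it is computed. Also $\|f\|_{k,S}\leq C\sup_S|f|$. Since psh functions are locally bounded above, the properties of $P_k(X)$ listed in the introduction follow, except for the description of $P_2(X)$, which is Proposition \ref{sobolev}.

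\begin{proposition}\label{mono}
If a monotone sequence $h^N\in P_k(X)$ converges almost everywhere to $h\in P_k(X)$, then $\|h^N-h\|_{k,S}\to0$ for every compact $S$.
\end{proposition}

{\bf Proof.} We may assume that $S$ lies in a small ball $B$. Put $p=k-1$.

Step 1. Let $u_0\leq\dots\leq u_m$ be psh near $\bar B$ with values in $[-1,-\frac12]$. We claim that
\begin{equation}\label{variation}
\sum_{i=0}^{m-1}c_p(S\cap\{u_{i+1}-u_i>t\})\leq Ct^{-p-1},
\end{equation}
with $C$ independent of $m$. For chains in $\mathcal W(B)$, apply Lemma \ref{compare} to $f=u_{i+1}-u_i\leq1$ with the exponent $p+1$. By Lemma \ref{local} we get
$$t^{p+1}c_p(S\cap\{f>t\})\leq C\sum_{q=0}^p\int_{S'}f\,(\dd u_i)^q\wedge\beta^{n-q},$$
and Lemma \ref{chains} bounds the sum over $i$. In general, choose continuous $g_i^\nu$ decreasing to $u_i$ on $\bar B$, with $u_i<g_i^\nu\leq0$. Use Corollary \ref{sandwich} for $i=m,m-1,\dots,0$ to find smooth psh functions with $u_i<u_i^\nu<\min(g_i^\nu,u_{i+1}^\nu)$, the last entry being omitted for $i=m$. These form chains in $\mathcal W(B)$ converging pointwise to the given one. Now \eqref{variation} follows from \eqref{fatou}.

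Step 2. Suppose that the $h^N$ are uniformly bounded near $\bar B$. Then for each $t>0$
$$c_p(S\cap\{|h^N-h^{N'}|>t\})\to0\quad\text{as }N,N'\to\infty.$$
Indeed, otherwise long finite subsequences would, after rescaling, contradict \eqref{variation}. By \eqref{fatou} we conclude that $c_p(S\cap\{|h^N-h|>t\})\to0$.

Step 3. In general let $u$ be the smaller of the functions $h^1$ and $h$. Since $u\in P_k(X)$, we have $c_p(S\cap\{u<-R\})\to0$ as $R\to\infty$. Apply Step 2 to $\max(h^N,-R)$, which coincides with $h^N$ on $\{u\geq-R\}$. We get again $c_p(S\cap\{|h^N-h|>t\})\to0$. Finally $|h^N-h|\leq|h^1-h|$ almost everywhere, so dominated convergence applies to the integral in $t$.\qed

\medskip
Let $h<0$ be smooth and psh on a small ball $B$, and let $S\subset B$ be compact. Fix a smooth convex non-decreasing $\Phi\colon(-\infty,0]\to[-1,0]$ with $\Phi(s)=s/3$ on $[-1,0]$. Then $\Phi(h/t)\in\mathcal W(B)$, so Lemma \ref{local} gives
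\begin{equation}\label{level}
\int_E(\dd h)^p\wedge\beta^{n-p}\leq Ct^pc_p(E)\quad\text{for }E\subset S\cap\{|h|\leq t\}.
\end{equation}
We use this in the next two propositions.

\begin{proposition}\label{holder}
Let $S$ be a compact subset of a small ball $B$, and let $h_1,\dots,h_{k-1}$ be smooth and psh near $\bar B$. For every measurable $f$,
$$\int_S|f|\,\dd h_1\wedge\dots\wedge\dd h_{k-1}\wedge\beta^{n-k+1}\leq C\|f\|_{k,S}\prod_{i=1}^{k-1}\|h_i\|_{k,\bar B}.$$
\end{proposition}

{\bf Proof.} The case $k=1$ is trivial, so let $k\geq2$. By homogeneity we may assume that all the norms on the right equal 1. Choose a concentric ball $B'$ with $S\subset B'\Subset B$. By (L3) applied to $\max(h_i,0)$, the $h_i$ are bounded above on $B'$ by a uniform constant. So $h:=\sum h_i-C$ is negative on $B'$, and $\|h\|_{k,S}\leq C$. It is enough to bound $\int_S|f|\,d\mu$, where $\mu$ is the measure defined by $(\dd h)^{k-1}\wedge\beta^{n-k+1}$.

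Split a set $E\subset S$ into the pieces on which $2^{j-1}<|h|\leq2^j$, $j\in\mathbb Z$. Then \eqref{level} on $B'$ gives
$$\mu(E)\leq C\int_0^\infty t^{k-2}c_{k-1}(E\cap\{|h|>t\})\,dt.$$
Put $a(s)=c_{k-1}(S\cap\{|f|>s\})$ and $b(t)=c_{k-1}(S\cap\{|h|>t\})$. Then
$$\int_S|f|\,d\mu\leq C\int_0^\infty\!\!\int_0^\infty t^{k-2}\min\big(a(s),b(t)\big)\,ds\,dt.$$
Bound the minimum by $b(t)$ for $s\leq t$ and by $a(s)$ for $s>t$. The result is at most $C(\|h\|_{k,S}^k+\|f\|_{k,S}^k)\leq C$.\qed

\medskip
The norm can also be expressed through energies like those of B\l ocki \cite{B2}. For a smooth psh function $h<0$ on a small ball put
$$\mathcal E_k(h,S):=\sum_{q=0}^{k-1}\int_S|h|^{k-q}(\dd h)^q\wedge\beta^{n-q}.$$

\begin{proposition}\label{energy}
If $S'\subset B$ is a compact neighborhood of $S$, then
$$C^{-1}\mathcal E_k(h,S)\leq\|h\|_{k,S}^k\leq C\mathcal E_k(h,S').$$
\end{proposition}

{\bf Proof.} The first inequality follows from the same dyadic splitting, from \eqref{level}, and from $c_q\leq Cc_{k-1}$. For the second apply Lemma \ref{compare} with $u=h$, $v=-t$ and $m=p=k-1$:
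$$t^{k-1}c_{k-1}(S\cap\{|h|>2t\})\leq C\sum_{q=0}^{k-1}\int_{S'\cap\{|h|>t\}}|h|^{k-1-q}(\dd h)^q\wedge\beta^{n-q}.$$
Now integrate over $t>0$.\qed

\begin{proposition}\label{sobolev}
Let $n\geq2$. A psh function $h$ belongs to $P_2(X)$ if and only if $h\in W^{1,2}_{loc}$.
\end{proposition}

{\bf Proof.} We work on a small ball $B$ with $h<0$ on $\bar B$. Let $\chi\in C_0^\infty(B)$ equal 1 on a compact set $S$. Suppose that $h\in P_2$, and let $u$ be a smooth psh function with $h\leq u<0$. Lemma \ref{stokes} with $f=u^2$ and $g=\chi^2$, together with \eqref{chain} and Proposition \ref{energy}, gives
$$\int\chi^2\6u\wedge\6_Ju\wedge\beta^{n-1}\leq C\mathcal E_2(u,\supp\chi)\leq C\|h\|_{2,\supp\chi}^2.$$
Letting $u$ decrease to $h$, we get $h\in W^{1,2}_{loc}$.

Conversely, let $w\in\mathcal W(B)$ and let $\psi\in W^{1,2}$ have compact support in $B$. One integration by parts gives
$$\int\psi^2e^w(\dd w+\6w\wedge\6_Jw)\wedge\beta^{n-1}\leq C\int e^w|dw|\,(|\psi|\,|d\psi|+\psi^2).$$
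Absorbing $|dw|$, we obtain $\int\psi^2\dd w\wedge\beta^{n-1}\leq C\|\psi\|^2_{W^{1,2}}$. If $h\in W^{1,2}_{loc}$, take $\psi=\chi\min\big(1,\max(|h|/t-1,0)\big)$. Then
$$c_1(S\cap\{|h|>2t\})\leq\frac C{t^2}\int_{\supp\chi\cap\{t<|h|<2t\}}|dh|^2+C\operatorname{vol}(\supp\chi\cap\{|h|>t\}).$$
Multiply by $t$ and integrate.\qed

\section{Wedge products of unbounded functions.}\label{wedge}

{\bf Proof} of Theorem \ref{B}. Lemma \ref{tele} and Proposition \ref{holder} prove the estimate (4) on a small ball for functions which are smooth near its closure.

Let $h_1,\dots,h_k\in P_k(U)$, and let $B$ be a small ball with $\bar B\subset U$. By Theorem \ref{A} there are smooth psh functions $h_i^N$ decreasing to $h_i$ on a fixed neighborhood of $\bar B$. By Proposition \ref{mono}, $\|h_i^N-h_i\|_{k,\bar B}\to0$. The smooth case of (4) shows that the forms $\bigwedge_i\dd h_i^N$ converge on $B$ in the sense of distributions. It also shows that the limit is locally independent of the approximations. So these limits glue to a generalized form on $U$, which we take as the definition of $\bigwedge_i\dd h_i$. It is a limit of strongly positive forms. Hence it is non-negative and its coefficients are measures.

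The estimate (4) passes to the limit on small balls, and a partition of unity gives it in general. It implies (2) in the sense of distributions. For non-negative forms this is the same as weak convergence of measures. Property (1) follows from the last assertion of Lemma \ref{tele}. Property (3) follows from Proposition \ref{mono} and the inequality $\|f\|_{k,S}\leq C\sup_S|f|$. Finally, (1) and (2) force the definition we have given, which proves uniqueness.\qed

\section{Regularity of envelopes.}\label{env}

To prove Theorem \ref{C} we need psh functions whose Monge-Amp\`ere mass lies in a prescribed set. The next proposition provides them. It is a semiconcavity estimate of the kind known for degenerate Bellman equations \cite{K}. The three-point function in its proof is taken from Ishii and Lions \cite{IL}.

Fix coordinates centered at a point of $X$. On $B=\{|x|<r\}$ put
$$b(x):=2-|x|^2/r^2.$$
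Then $1\leq b\leq2$, $|db|\leq C/r$ and $\dd b=-\beta/r^2$.

\begin{proposition}\label{envelope}
For all sufficiently small $r$ the following holds. Let $f,\psi$ be smooth near $\bar B$. Assume that $\psi$ is psh, that $\psi\leq f$, and that $\psi=f$ near $\6B$. Let $\mathcal F$ be the family of continuous psh functions $w$ on $B$ with $\psi\leq w\leq f$, and let $v$ be its supremum. Then $v\in\mathcal F\cap W^{2,\infty}(B)$, and $(\dd v)^n=0$ almost everywhere on $\{v<f\}$.
\end{proposition}

{\bf Proof.} Step 1. For $\eps\geq0$ put
$$\Psi_\eps(x,y,z)=\big(\eps^2+|x-z|^4+|y-z|^4+|x+y-2z|^2\big)^{1/2}.$$
By Taylor's formula, every smooth map $H$ satisfies
\begin{equation}\label{taylor}
|H(x)+H(y)-2H(z)|\leq C\|H\|_{C^2}\Psi_0(x,y,z).
\end{equation}
Let $Y$ be a unit vector field with constant coefficients, and write $L_Y$ as in \eqref{squares}. Let $\tilde V_a$ be the diagonal fields on $B^3$, and put $\tilde L=\sum_{a=1}^4\tilde V_a^2+\tilde V_0$. For $j=1,2$ we have
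$$\tilde V_a^j(x-z)=O(|x-z|),\quad\tilde V_a^j(y-z)=O(|y-z|),\quad\tilde V_a^j(x+y-2z)=O(\Psi_0),$$
the last by \eqref{taylor}. Hence $|\tilde V_a^j\Psi_\eps|\leq C\Psi_\eps$ for $\eps>0$, with $C$ independent of $\eps,Y,r$. So for some $c>0$
\begin{equation}\label{super}
\tilde L\big(b(z)\Psi_\eps\big)\leq\big(-cr^{-2}+Cr^{-1}+C\big)\Psi_\eps\leq0,
\end{equation}
provided that $r$ is small. This is the only restriction on $r$ apart from the smallness of $B$.

Step 2. Choose $\tau>0$ such that $f=\psi$ within distance $\tau$ of $\6B$. Choose $M>(\max_{\bar B}f-\min_{\bar B}\psi)/\tau^2$ so large that
$$\tfrac12\big(f(x)+f(y)\big)\leq f(z)+M\Psi_0(x,y,z)\quad\text{on }\bar B^3.$$
Let $w\in\mathcal F$ and $\eps>0$. Extend $w$ by $\psi$ across $\6B$. By Corollary \ref{sandwich} there is a smooth psh function $w'$ near $\bar B$ with $w-\eps\leq w'\leq w$ on $\bar B$. Put
\begin{gather*}
H(x,y,z)=\tfrac12\big(w'(x)+w'(y)\big)-Mb(z)\Psi_\eps(x,y,z),\\
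W(z)=\max\Big(\psi(z),\ \max_{x,y\in\bar B}H(x,y,z)\Big).
\end{gather*}
We claim that $W\in\mathcal F$. Clearly $\psi\leq W\leq f$. Also $W$ is semiconvex, being the maximum of a family of functions bounded in $C^2$. So the singular part of its real Hessian is non-negative. By Aleksandrov's theorem it is enough to check that $L_YW(z)\geq0$ at each point $z$ where $W$ has a second order Taylor expansion.

If $W(z)=\psi(z)$, then $W-\psi$ has a minimum at $z$, and $L_YW(z)\geq L_Y\psi(z)\geq0$. Otherwise $W(z)=H(x,y,z)>\psi(z)$ for some $x,y\in\bar B$. Then $f(z)>\psi(z)$, so the distance from $z$ to $\6B$ is at least $\tau$. Moreover $M\Psi_\eps(x,y,z)\leq\max f-\min\psi$, so $|x-z|<\tau$ and $|y-z|<\tau$. Thus $(x,y,z)$ is an interior minimum point of the function $W(z')-H(x',y',z')$ on $B^3$. By \eqref{super},
$$L_YW(z)\geq\tilde LH(x,y,z)\geq\tfrac12\big(L_Yw'(x)+L_Yw'(y)\big)\geq0.$$
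The claim is proved.

Step 3. We have shown that $W\leq v$. Let $\eps\to0$ and take the supremum over $w$. Since $\mathcal F$ is closed under maxima, we obtain
$$v(x)+v(y)-2v(z)\leq4M\Psi_0(x,y,z).$$
The choice $y=z$ shows that $v$ is Lipschitz. By Dini's theorem $v$ is a locally uniform limit of elements of $\mathcal F$, so $v\in\mathcal F$. The choice $x+y=2z$ shows that the real Hessian of $v$ is bounded above. Since $\Delta_\Omega v\geq0$ and $dv$ is bounded, it is also bounded below. Thus $v\in W^{2,\infty}(B)$.

Step 4. Let $v(x_0)<f(x_0)$, and suppose that $v$ has a second order Taylor polynomial $P$ at $x_0$ with $\dd P(x_0)>0$. For small $\sigma>0$ and then small $s>0$, the function
$$P_1=P-\sigma|x-x_0|^2+\sigma s^2/2$$
is psh and less than $f$ on the ball of radius $s$ about $x_0$. It is less than $v$ near the boundary of this ball. Replacing $v$ by $\max(v,P_1)$ on this ball gives an element of $\mathcal F$ which exceeds $v$ at $x_0$. This is impossible. Hence $\dd v$ is degenerate almost everywhere on $\{v<f\}$.\qed

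\section{The largest domain of definition.}\label{max}

We first restate admissibility as a uniform bound for majorants.

\begin{lemma}\label{major}
Let $h$ be $k$-admissible, let $S$ be a compact subset of a small ball $B$, and let $M\in\RR$. Then the integrals $\int_S(\dd v)^k\wedge\beta^{n-k}$ are bounded uniformly over all smooth psh functions $v$ on $B$ with $h\leq v\leq M$.
\end{lemma}

{\bf Proof.} Subtracting the same constant from $h$, $v$ and $M$, we may assume that $M\leq0$ and $h<0$ on $\bar B$. Choose a ball $B'$ with $S\subset B'\Subset B$. By Corollary \ref{sandwich} there are smooth psh functions $u^l$ on $B$ which decrease to $h$ and satisfy $h<u^l<0$. The functions $(1-1/l)u^l$ also decrease to $h$.

Suppose that the integrals are unbounded. We construct smooth psh functions $h^N>h$ on $B$ inductively, starting with $h^0=u^1$. Given $h^{N-1}$, use compactness to find $l\geq2$ with
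$$(1-1/l)u^l<\min(h^{N-1},u^N)\quad\text{on }\bar B'.$$
Then choose $v$ with $h\leq v\leq0$ whose integral exceeds $Nl^k$, and put $h^N=(1-1/l)u^l+v/l$. On $\bar B'$ we have $h<h^N<\min(h^{N-1},u^N)$, so $h^N$ decreases to $h$ on $B'$. But $\int_S(\dd h^N)^k\wedge\beta^{n-k}\geq N$, which contradicts admissibility.\qed

\medskip
{\bf Proof} of Theorem \ref{C}(2). We may assume that $S$ lies in a small ball $B$ and that $h<0$ on $\bar B$. Let $u^l<0$ be smooth psh functions decreasing to $h$ on $B$. For $w\in\mathcal W(B)$ and $t>0$, the function $v=\rmax(u^l,tw)$ satisfies $h\leq v\leq1$. It equals $tw$ on the open set $\{u^l<-t-1\}$. By Lemmas \ref{major} and \ref{local},
$$t^kc_k(S\cap\{u^l<-t-1\})\leq C,$$
with $C$ independent of $l$ and $t$. Let $l\to\infty$ and use \eqref{fatou}. Together with $c_k(S)<\infty$ this gives the first assertion. The second follows from $c_{k-1}\leq Cc_k$.\qed

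\medskip
{\bf Proof} of Theorem \ref{C}(1). Theorem \ref{B} shows that (a) implies (b), and clearly (b) implies (c). Assume (c) and fix a point of $X$. Take a small ball $B=\{|x|<r\}$ about it to which Proposition \ref{envelope} applies. We have $Db=-\beta/r^2+O(1/r)$, so for small $r$ we may also assume that
\begin{equation}\label{Db}
Db\leq-\beta\quad\text{on }B.
\end{equation}
Write $B_s=\{|x|<sr\}$. We may assume that $h<0$ on $\bar B$. Let $u$ be any smooth psh function near $\bar B$ with $h\leq u<0$. We will show that
\begin{equation}\label{goal}
\mathcal E_n(u,\bar B_{1/4})\leq C,\quad\text{with $C$ independent of $u$.}
\end{equation}
Letting $u$ decrease to $h$, we then get $\|h\|_{n,\bar B_{1/8}}<\infty$ from Proposition \ref{energy} and \eqref{fatou}. This is (a).

Step 1. Fix $\chi\in C_0^\infty(B_{1/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/4}$. Put
$$\psi=A\big(|x|^2-\tfrac9{16}r^2\big),\qquad f=\chi u+\rmax(\psi,0).$$
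Here $A$, which depends on $u$, is so large that $\psi\leq\min(u,-1)$ on $B_{2/3}$ and $\psi>1$ near $\6B$. Then $f\geq\max(u,\psi)$, and $f=\psi$ near $\6B$. Also $f=u$ on $B_{1/4}$, $f\leq0$ on $B_{2/3}$, and $f\geq0$ outside $B_{1/2}$.

Let $v$ be the envelope given by Proposition \ref{envelope}. Since $\max(u,\psi)\in\mathcal F$, we have $\max(u,\psi)\leq v\leq f$. Consequently:

(i) $v=u$ on $B_{1/4}$, and $h\leq v\leq0$ on $B_{2/3}$;

(ii) $\{v<0\}\subset B_{3/4}$;

(iii) $(\dd v)^n=0$ almost everywhere on $\{v<0\}\setminus B_{1/2}$, since $v<f$ there.

Step 2. By Corollary \ref{sandwich}, on $B_{2/3}$ the function $v$ is a uniform limit of smooth psh functions lying between $h$ and 1. Apply Lemma \ref{major} to them on $B_{2/3}$, and pass to the limit by Lemma \ref{tele}. In view of (iii) we get
\begin{equation}\label{top}
\int_{\{v<0\}}(\dd v)^n\leq\int_{B_{1/2}}(\dd v)^n\leq C,
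\end{equation}
with $C$ independent of $u$.

Step 3. For $0\leq q\leq n$ put
$$e_q:=\int_{\{v<0\}}|v|^{n-q}(\dd v)^q\wedge\beta^{n-q}.$$
Let $q<n$ and $T=(\dd v)^q\wedge\beta^{n-q-1}$. Let $\Phi$ be a mollification of $\max(s,0)^{n-q}$ as in the proof of Lemma \ref{compare}. By (ii), the function $\Phi(-v)\in W^{2,\infty}$ has compact support in $B$. By \eqref{Db}, Lemma \ref{stokes} and \eqref{chain},
\begin{align*}
\int\Phi(-v)\,\beta\wedge T&\leq-\int\Phi(-v)\,Db\wedge T=-\int b\,\dd\big(\Phi(-v)\big)\wedge T\\
&\leq2\int\Phi'(-v)\,\dd v\wedge T.
\end{align*}
In the limit this reads $e_q\leq2(n-q)e_{q+1}$. By \eqref{top}, all the $e_q$ are bounded independently of $u$. Since $v=u<0$ on $B_{1/4}$, this proves \eqref{goal}.\qed

\end{document}
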